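\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title{Periods of $G_rT$-Modules via the Harada--Sai Lemma}
\author{Claude}
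\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Farnsteiner's theorem on the Heller translates and the periods of indecomposable $G_rT$-modules of complexity $1$, where $G$ is a reductive group. One cohomology class, restricted to one root subgroup, yields a chain of maps between syzygies with no zero composite, and the Harada--Sai Lemma forces one of these maps to be invertible. Neither support varieties nor rank varieties are used.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a smooth affine group scheme over an algebraically closed field $k$ of characteristic $p>0$, with $r$-th Frobenius kernel $G_r$ and maximal torus $T$. It follows from the work of Friedlander and Suslin \cite{FS} that an indecomposable $G_r$-module of complexity $1$ is periodic, with period dividing $2p^{r-1}$. For reductive $G$ and modules with a compatible action of $T$, Farnsteiner \cite{Fa} found the exact period. We give a short proof of his theorem, in the following form.

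\begin{thm*}
Let $G$ be reductive, and let $M$ be an indecomposable $G_rT$-module of complexity $1$. There is exactly one root $\alpha$ whose root subgroup $U_\alpha$ has the property that $M$ is not projective over $(U_\alpha)_r$. Let $\cU_M$ be the smallest Frobenius kernel of $U_\alpha$ over which $M$ is not projective, and let $h_M$ be its height.

{\rm (1)} \ The number $h_M$ is the projective height of $M$, and
\[ \Omega_{G_rT}^{2p^{r-h_M}}(M)\cong M\otimes_k k_{p^r\alpha}. \]

{\rm (2)} \ If $p\ge 3$, then the $G_r$-module $M$ is periodic, and its period equals $2p^{r-h_M}$.
\end{thm*}

\noindent
This contains the first theorem in the introduction of \cite{Fa}, which is proved there in (8.1.1)--(8.1.3). That proof assumes $p\ge 3$. We do not need this assumption for (1), and an example shows that (2) fails without it.

The argument in \cite{Fa} is geometric. It rests on the theory of support and rank varieties of Suslin--Friedlander--Bendel \cite{SFB2}, and on $p$-points. Carlson's connectedness theorem \cite{Ca} shows that the variety of $M$ is a line. A cohomology class that does not vanish on this line is then produced, and the tensor product theorem shows that $M$ tensored with the associated Carlson module is projective. The lower bound on the period involves a case distinction and the linkage principle.

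We use complexity $1$ only through its definition: the syzygies of $M$ have bounded dimension. A cohomology class of degree $2d$ gives a chain of maps
\[ \cdots \lra \Omega^{4d}(M)\lra \Omega^{2d}(M)\lra M . \]
For a suitable class, these maps are visibly stable isomorphisms over the single subgroup $\cU_M$, so none of their composites is zero. By the Harada--Sai Lemma, one of the maps is bijective. We never need to know the variety of $M$, or that cohomology is finitely generated.

Apart from standard facts on $G_rT$-modules, we quote three results, each stated where it is used. They are the existence of the Friedlander--Suslin classes for $\GL_n$ together with their values on $\GG_{a(1)}$, the Harada--Sai Lemma, and the projectivity criterion of Cline--Parshall--Scott. The first is the only deep input. It also underlies the results of \cite{SFB2} on which \cite{Fa} relies, and the third is used in \cite{Fa} as well. The principle that non-nilpotent self-extensions force periodicity when syzygies are bounded is not new; compare Schulz's work on bounded modules \cite{Sc1,Sc2}. Lemma \ref{stable} is the infinitesimal form of a familiar argument for subgroups of index $p$ in finite groups. The idea of bounding the period from below by dividing the root $\alpha$ in the character lattice is Farnsteiner's.

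Section \ref{S:Class} provides the cohomology class. Section \ref{S:Cx} establishes the formula for the Heller operator for an arbitrary smooth group, and Section \ref{S:Red} deduces the Theorem.

\bigskip
\noindent
Throughout, $r\ge1$ and all modules are finite-dimensional. We denote by $X(T)$ the character group of $T$, and by $\Psi$ the set of non-zero weights of $T$ on $\fg:=\Lie(G)$. For $\gamma\in X(T)$, let $k_{p^r\gamma}$ be the one-dimensional $G_rT$-module of weight $p^r\gamma$ on which $G_r$ acts trivially, and put
\[ M\sh{\gamma}:=M\otimes_k k_{p^r\gamma}. \]
The following facts are standard, see \cite{GG} and \cite[II.9, II.11]{Ja}.

\smallskip
(A) \ The category $\modd G_rT$ is a Frobenius category with projective covers. Restriction to $G_r$ preserves and reflects projectivity, preserves indecomposability, and commutes with the Heller operators. We therefore write $\Omega$ for both operators. The operator $\Omega$ commutes with the shifts $\sh{\gamma}$ and permutes the isomorphism classes of non-projective indecomposable modules.

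(B) \ If $M$ and $N$ are indecomposable $G_rT$-modules that are isomorphic over $G_r$, then $N\cong M\sh{\gamma}$ for some $\gamma\in X(T)$. Comparing weights shows that $\gamma$ is unique.

\smallskip
\noindent
For $n\ge 1$, a class in $\Ext^n_{G_rT}(N,N')$ is represented by a homomorphism $\Omega^n(N)\lra N'$. This is compatible with restriction to any closed subgroup of $G_r$, because projective modules restrict to projective modules. A \emph{stable isomorphism} is a map that is invertible modulo maps factoring through projective modules.

A module $M$ has \emph{complexity $1$} if it is not projective and the sequence $(\dim_k\Omega^n(M))_{n\ge0}$ is bounded. The \emph{period} of a $G_r$-module $M$ is the least $n\ge1$ with $\Omega^n(M)\cong M$.

\section{Cohomology Classes and One-Parameter Subgroups}\label{S:Class}

The algebra of measures of $\GG_{a(1)}$ is $R=k[u]/(u^p)$. The space $\HH^2(\GG_{a(1)},k)$ is spanned by the class $x_1$ of the extension
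\[ (0)\lra k\lra R\stackrel{u}{\lra}R\lra k\lra(0). \]
In this section, $\cU\subseteq G_r$ is a closed subgroup that is identified with $\GG_{a(s)}$ for some $1\le s\le r$. The quotient map
\[ \pi:\cU\lra\GG_{a(1)}\ \ ;\ \ t\mapsto t^{p^{s-1}} \]
has kernel $\cU_{s-1}$. We put $x:=\pi^\ast(x_1)\in\HH^2(\cU,k)$.

\begin{Lemma}\label{stable}
Let $N$ be a $\cU$-module that is projective over $\cU_{s-1}$. For every $d\ge1$, the class $x^d\otimes\id_N\in\Ext^{2d}_\cU(N,N)$ is represented by a stable isomorphism $\Omega^{2d}_\cU(N)\lra N$.
\end{Lemma}

\begin{proof}
Splicing $d$ copies of the above extension and tensoring with $N$, we see that the class is given by an exact sequence
\[ (0)\lra N\lra R\otimes_kN\lra\cdots\lra R\otimes_kN\lra N\lra(0) \]
with $2d$ middle terms. These are projective, since $R\otimes_kN\cong k\cU\otimes_{k\cU_{s-1}}N$ by the tensor identity. The sequence thus identifies its left-hand term, up to projective summands, with the $2d$-th syzygy of its right-hand term.
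\end{proof}

We next extend a power of $x$ to $G_rT$. For a matrix $Y$, let $Y^{(j)}$ be obtained by raising all entries to the $p^j$-th power. Let $F(g):=g^{(1)}$ be the Frobenius endomorphism of $\GL_n$, and let $\gl_n^{(j)}$ be the space of $n\times n$ matrices, with $g\in\GL_n$ acting via conjugation by $F^j(g)$. The classes in the following result are those of \cite[(1.2)]{FS}, and their restrictions are computed in \cite[(4.7)]{SFB1}.

\begin{Theorem}[Friedlander--Suslin, Suslin--Friedlander--Bendel]\label{FS}
For $n\ge2$ and $j\ge1$ there is a class $e_j\in\HH^{2p^{j-1}}(\GL_n,\gl_n^{(j)})$ with the following property. For every homomorphism $\varphi:\GG_{a(1)}\lra\GL_n$, written as $\varphi(t)=1+tY+\cdots$, the pull-back $\varphi^\ast(e_j)$ is a non-zero multiple of
\[ x_1^{p^{j-1}}\otimes Y^{(j)}\in\HH^{2p^{j-1}}(\GG_{a(1)},k)\otimes_k\gl_n^{(j)}. \]
\end{Theorem}

We say that $\alpha\in\Psi\cup\{0\}$ \emph{occurs in} $\cU$ if the line $\Lie(\cU)\subseteq\fg$ has non-zero projection to the weight space $\fg_\alpha$. At least one weight occurs in $\cU$.

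\begin{Lemma}\label{class}
Suppose that $\alpha$ occurs in $\cU$, and put $d:=p^{r-s}$. Some class $\zeta\in\HH^{2d}(G_rT,k_{p^r\alpha})$ restricts to $x^d$ on $\cU$.
\end{Lemma}

\begin{proof}
Embed $G$ into $\GL_n$ in such a way that $T$ is diagonal. The inclusion of $\cU$ has the form $t\mapsto1+tX+\cdots$, where $X$ spans $\Lie(\cU)$. Raising entries to the power $p^{s-1}$ gives
\[ F^{s-1}|_\cU=\varphi\circ\pi,\qquad\text{where } \varphi(t)=1+tX^{(s-1)}+\cdots. \]
Let $e\in\HH^{2d}(G_rT,\gl_n^{(r)})$ be the pull-back of $e_{r-s+1}$ along $F^{s-1}:G_rT\lra\GL_n$. By Theorem \ref{FS}, it restricts on $\cU$ to a non-zero multiple of $x^d\otimes X^{(r)}$.

Since $\alpha$ occurs in $\cU$, there is a matrix unit $E_{ab}\in\gl_n$ of weight $\alpha$ with $X_{ab}\neq0$. As $G_r$ acts trivially on $\gl_n^{(r)}$, the $(a,b)$-entry is a $G_rT$-linear map $\gl_n^{(r)}\lra k_{p^r\alpha}$. The image of $e$ under this map restricts to a non-zero multiple of $X_{ab}^{p^r}x^d$. Rescaling it gives $\zeta$.
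\end{proof}

\section{Modules of Complexity 1}\label{S:Cx}

We recall the following lemma from \cite{HS}; see also \cite[(VI.1.3)]{ARS}.

\begin{Lemma}[Harada--Sai]\label{HS}
Over a finite-dimensional algebra, any composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.
\end{Lemma}

\begin{Definition}
A closed subgroup $\cU\cong\GG_{a(s)}$ of $G_r$ is \emph{critical} for a module $M$ if $M$ is projective over $\cU_{s-1}$, but not over $\cU$.
\end{Definition}

\noindent
In this language, the \emph{projective height} $\ph(M)$ of \cite[\S3]{Fa} is the largest height of a critical subgroup.

\begin{Theorem}\label{Heller}
Let $M$ be an indecomposable $G_rT$-module of complexity $1$, and let $\cU$ be a critical subgroup for $M$ of height $s$. If $\alpha$ occurs in $\cU$, then
\[ \Omega^{2p^{r-s}}(M)\cong M\sh{\alpha}. \]
\end{Theorem}

\begin{proof}
Put $d:=p^{r-s}$, and define
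\[ M_0:=M,\qquad M_{i+1}:=\Omega^{2d}(M_i)\sh{-\alpha}. \]
By (A), the $M_i$ are indecomposable over $G_r$. Their dimensions are bounded because $M$ has complexity $1$. Being shifted syzygies of $M$, they are projective over $\cU_{s-1}$.

Let $\zeta$ be the class provided by Lemma \ref{class}. The element $\zeta\otimes\id_{M_i}\in\Ext^{2d}_{G_rT}(M_i,M_i\sh{\alpha})$ is represented by a homomorphism $\Omega^{2d}(M_i)\lra M_i\sh{\alpha}$. Shifting by $-\alpha$, we obtain a $G_rT$-linear map
\[ f_i:M_{i+1}\lra M_i. \]
Over $\cU$, this map represents $x^d\otimes\id_{M_i}$, so it is a stable isomorphism of $\cU$-modules by Lemma \ref{stable}. The same then holds for every composite $f_0\circ\cdots\circ f_m$. Since $M$ is not projective over $\cU$, none of these composites is zero.

Lemma \ref{HS}, applied to the algebra $kG_r$, now shows that some $f_i$ is bijective. Thus $M_{i+1}\cong M_i$ as $G_rT$-modules. By (A), the operation $N\mapsto\Omega^{2d}(N)\sh{-\alpha}$ is injective on isomorphism classes of non-projective indecomposable modules. Hence $M_1\cong M_0$, which is our claim.
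\end{proof}

Taking $\cU$ of maximal height and using the uniqueness in (B), we recover the result \cite[(8.1.1)]{Fa} for arbitrary smooth groups.

\begin{Corollary}\label{smooth}
For every indecomposable $G_rT$-module $M$ of complexity $1$, exactly one $\alpha\in\Psi\cup\{0\}$ satisfies $\Omega^{2p^{r-\ph(M)}}(M)\cong M\sh{\alpha}$. \qed
\end{Corollary}

\begin{Remark}
The definition of $\ph(M)$ presupposes that critical subgroups exist. For general $G$ this is taken from \cite[(7.6)]{SFB2}, as in \cite{Fa}. The next section uses neither that result nor Corollary \ref{smooth}.
\end{Remark}

\section{Reductive Groups}\label{S:Red}

From now on $G$ is reductive, so that $\Psi$ is a reduced root system. Critical subgroups are supplied by the Main Theorem of \cite{CPS}.

\begin{Theorem}[Cline--Parshall--Scott]\label{CPS}
A $G_rT$-module that is projective over $(U_\alpha)_r$ for every root $\alpha$ is projective.
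\end{Theorem}

\noindent
It makes no difference whether this is stated for $G$ or for the simply connected cover $\tilde{G}$ of its derived group. The map $\tilde{G}_r\lra G_r$ identifies the root subgroups and has diagonalizable kernel and cokernel, so it preserves and reflects projectivity.

\begin{proof}[Proof of the Theorem]
(1) Since $M$ is not projective, Theorem \ref{CPS} gives a root $\alpha$ such that $M$ is not projective over $(U_\alpha)_r$. Let $h$ be minimal such that $M$ is not projective over $\cU_M:=(U_\alpha)_h$. This subgroup is critical and has Lie algebra $\fg_\alpha$, so Theorem \ref{Heller} yields
\[ (\ast)\qquad\qquad\Omega^{2p^{r-h}}(M)\cong M\sh{\alpha}. \]
Now let $\cV$ be any critical subgroup, of height $s$ say, and let $\beta\in\Psi\cup\{0\}$ occur in $\cV$. By the same theorem, $\Omega^{2p^{r-s}}(M)\cong M\sh{\beta}$. Iterating both isomorphisms, we find
\[ M\sh{p^h\alpha}\cong\Omega^{2p^r}(M)\cong M\sh{p^s\beta}, \]
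so that $p^h\alpha=p^s\beta$. As $\Psi$ is reduced, this forces $\beta=\alpha$ and $s=h$. Hence $h=\ph(M)$. Moreover, no other root subgroup contains a critical subgroup, which proves the uniqueness of $\alpha$.

\smallskip
(2) By $(\ast)$, the $G_r$-module $M$ is periodic, and its period $n$ satisfies $\ell n=2p^{r-h}$ for some integer $\ell\ge1$. By (B), there is $\gamma\in X(T)$ with
\[ \Omega^n(M)\cong M\sh{\gamma}. \]
Iterating $\ell$ times and comparing with $(\ast)$ gives $\ell\gamma=\alpha$. Pairing with the coroot $\alpha^\vee$ shows that $\ell$ divides $2$.

The weights of $T$ on $kG_r$ lie in the root lattice $\ZZ\Psi$. Every $G_rT$-module is therefore the direct sum of the submodules obtained by grouping its weight spaces according to the cosets of $\ZZ\Psi$. It follows that the weights of the indecomposable module $M$ lie in a single coset, and that the weights of its minimal projective resolution lie in that same coset. Applying this to $\Omega^n(M)\cong M\otimes_kk_{p^r\gamma}$, we obtain
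\[ \frac{p^r}{\ell}\,\alpha=p^r\gamma\in\ZZ\Psi. \]
Every root belongs to a $\ZZ$-basis of $\ZZ\Psi$, so $\ell$ divides $p^r$. As $p$ is odd, we conclude that $\ell=1$.
\end{proof}

\begin{Remark}
In \cite[(3.3)]{Fa}, the group $\cU_M$ is defined by means of the rank variety of $M$. The proof given there shows that it is the only critical subgroup, so it agrees with ours.
\end{Remark}

\begin{Example}
Part (2) fails for $p=2$. Let $G=\SL(2)$ and $r=1$, and let $e,f\in\fg$ be root vectors of weights $\alpha,-\alpha$. The projective cover of the trivial $G_1T$-module is $P=k[e,f]/(e^2,f^2)$. For $M:=P/eP$ we have
\[ \Omega(M)=eP\cong M\sh{\alpha/2}. \]
Thus $M$ has complexity $1$ and $h_M=1$, but its period over $G_1$ is $1$ rather than $2$.
\end{Example}

\end{document}
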